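\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof that the Weighted Analysis of Backtracking Recurrences is Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The running times of backtracking algorithms are often governed by recurrences of the form $F(x)=\max_i\sum_j F(x-\delta_{i,j})$ in $d$ integer variables. Eppstein showed that the best weighting of the variables determines the growth of $F$ along a ray: there is a number $c$, the value of a quasiconvex program, such that $F(nt)$ is $O(c^n)$ and $\Omega(c^n n^{(1-d)/2})$. We give a short and elementary proof of both bounds, with the same polynomial factor. The lower bound uses one separating hyperplane and Stirling's formula. It needs no optimal weight vector, no basis of the program, and no limit theorem for random walks, and it holds at every $n$ for which $F(nt)$ is nonzero.
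\end{abstract}

\section{Introduction}

Many exact algorithms for NP-hard problems work by backtracking: a case analysis locates some configuration in the instance, and the algorithm recurses on the few ways of resolving it. When the size of an instance is described by several parameters, the running time obeys a multivariate recurrence, with a maximum over the cases and a sum over the recursive calls. Such a recurrence is usually bounded by merging the parameters into one weighted measure~\cite{FGK}. Eppstein~\cite{Epp} proved that, if the weights are optimized, this loses at most a polynomial factor. This paper gives a simpler proof of his theorem.

To illustrate the two sides of the argument, we borrow his example, which counts the outputs of an algorithm listing the maximal independent sets of at most $K$ vertices in an $N$-vertex graph:
$$
T(N,K)=\max\left\{
\begin{array}{l}
T(N-1,K-1)\\
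2T(N-2,K-1)\\
3T(N-3,K-1)\\
T(N-1,K)+T(N-4,K-1),
\end{array}\right.
$$
with $T(0,0)=1$. Substitution verifies that $T(N,K)\le(4/3)^N(81/64)^K$, and so $T(7n,2n)\le 12^n$. For a lower bound, we specify how often each recursive call is to occur on the way from $(7n,2n)$ to the origin. Give each of the three calls of the third case the frequency $7/12$, and give the two calls of the fourth case the frequencies $3/4$ and $1/4$. These frequencies cover the right distance, since
$$\tfrac74(3,1)+\tfrac34(1,0)+\tfrac14(4,1)=(7,2),$$
and the choices made within the two cases have total entropy
$$\tfrac74\log3+\tfrac34\log\tfrac43+\tfrac14\log4=\log12 .$$

We show that this agreement is no accident. For any recurrence, frequencies that cover the right distance and have entropy $H$ yield a lower bound of order $e^{nH}n^{(1-d)/2}$, by adding up multinomial coefficients. And if no choice of frequencies had enough entropy to match the weighted upper bound, then a separating hyperplane would supply better weights.

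The only earlier proof that we know is Eppstein's; our comparisons refer to its arXiv version. It starts from an optimal weight vector and a basis of a quasiconvex program. The stopping rule of a descent algorithm shows that the gradients of the basis terms can be balanced, and the balancing coefficients define a random graph and a random walk on it. The probability that this walk ends exactly at the origin, which is the source of the polynomial factor, is then quoted from the theory of random walks. We keep his idea of averaging over the cases and dispense with the rest. In particular, we prove the polynomial factor directly, by counting the integer points in a box.

Our ingredients are classical. Grouping sequences by their frequencies is the method of types~\cite{Csi}. Kulik and Shachnai~\cite{KS} used it to find the exponential growth rate of a different family of branching recurrences, with two variables and a minimum in place of the maximum. Summing Stirling estimates over a window of width $\sqrt n$ goes back to de~Moivre and Laplace. The inductive form of the upper bound is standard, and Gaspers and Sorkin~\cite{GS} treat the choice of weights as a convex program. Our Lemma~\ref{lem:dual} is an instance of geometric programming duality, due to Duffin, Peterson, and Zener~\cite{DPZ}; we include its proof. What we contribute is the way these are combined, especially the count in Lemma~\ref{lem:count}, which gives the exponent $(1-d)/2$ without using any optimality condition.

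\section{Formalization and Statement of Results}

Following~\cite{Epp}, we are given:
\begin{itemize}
\item A dimension $d\ge1$ and a {\em target} $t\in\Z^d$.
\item Finitely many {\em terms}, indexed by $i$, each with a finite nonempty list of {\em steps} $\delta_{i,j}\in\Z^d$. Steps may be repeated and may have negative coordinates.
\end{itemize}
These define a function $F$ on $\Z^d$ by $F(0)=1$, by $F(x)=0$ if $x$ is not a sum of steps, and by
\begin{equation}\label{eq:rec}
F(x)=\max_i\sum_j F(x-\delta_{i,j})\qquad(x\ne0).
\end{equation}
We wish to estimate $f(n)=F(nt)$.

A {\em weight vector} is a vector $w\in\R^d$ with $w\cdot t=1$ and with $w\cdot\delta_{i,j}>0$ for every step. Let $c_w$ be the least $\lambda\ge1$ such that
\begin{equation}\label{eq:feas}
\sum_j\lambda^{-w\cdot\delta_{i,j}}\le1\qquad\text{for every }i,
\end{equation}
and let $c=\inf_w c_w$, the infimum being over all weight vectors. We assume that a weight vector exists; this just says that $c$ is finite. Sums of steps then have nonnegative weight $w\cdot x$, and subtracting a step lowers the weight by at least a fixed amount. So the recursion terminates, and we may argue by induction on the weight.

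We prove the following, which are Theorems 1 and~2 of~\cite{Epp}:
\begin{itemize}
\item $f(n)\le c^n$ for every $n$.
\item $f(n)=\Omega(c^n n^{(1-d)/2})$, over all $n\ge1$ with $f(n)\ne0$.
\end{itemize}
The condition $f(n)\ne0$ is left unstated in~\cite{Epp}, but no lower bound can do without it: for $F(x)=2F(x-2)$ and $t=1$, the function $f$ vanishes at all odd $n$. We make no further assumption. For instance, the infimum defining $c$ need not be attained, and the steps need not generate $\Z^d$.

Logarithms are natural, with $0\log0=0$ and $0^0=1$. Implied constants may depend on the recurrence and the target, but not on $n$.

\section{Upper Bounds}

We begin with the easy direction.

\begin{theorem}\label{thm:ub}
$f(n)\le c^n$ for every $n\ge0$.
\end{theorem}

\begin{proof}
Fix a weight vector $w$. We claim that $F(x)\le c_w^{w\cdot x}$ for all $x$. This holds in the base cases, and otherwise induction and~\eqref{eq:feas} give
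$$F(x)\le c_w^{w\cdot x}\max_i\sum_j c_w^{-w\cdot\delta_{i,j}}\le c_w^{w\cdot x}.$$
Hence $f(n)\le c_w^n$. Now take the infimum over $w$.\qed
\end{proof}

\section{Quasiconvex Programming and Entropy}

For fixed $\lambda$ the left side of~\eqref{eq:feas} is convex in $w$, so the sets $\{w\mid c_w\le\lambda\}$ are convex. In other words, $c$ is the value of a quasiconvex program. In this section we relate that value to the frequencies of the introduction.

A {\em profile} $m$ assigns a real number $m_{i,j}\ge0$ to each step. Write
$$m_i=\sum_j m_{i,j},\qquad |m|=\sum_i m_i,\qquad Am=\sum_{i,j}m_{i,j}\delta_{i,j},$$
and define the {\em entropy} of $m$ to be
$$H(m)=\sum_i m_i\log m_i-\sum_{i,j}m_{i,j}\log m_{i,j}.$$
Term $i$ contributes $m_i$ times the Shannon entropy of the distribution $(m_{i,j}/m_i)_j$. So $H$ is continuous, nonnegative, and homogeneous of degree one, and the concavity of Shannon entropy gives $H(m+m')\ge H(m)+H(m')$.

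We use the separation theorem in this form: if a point lies outside a nonempty closed convex cone, then some linear function is nonnegative on the cone and negative at the point.

\begin{lemma}\label{lem:dual}
If $f(n)\ne0$ for some $n\ge1$, then there is a profile $\mu$ with $A\mu=t$ and $H(\mu)\ge\log c$.
\end{lemma}

\begin{proof}
Fix any weight vector $w$. The set
$$C=\{(Am,h)\mid m\text{ a profile},\ h\le H(m)\}\subset\R^{d+1}$$
is a convex cone. It is closed, because a bound on $w\cdot Am$ bounds $m$. It contains $(t,0)$, because some $nt$ is a sum of steps. We must show that it contains $(t,\log c)$.

If not, there are $u\in\R^d$ and $\beta\in\R$ with $u\cdot x\ge\beta h$ for all $(x,h)\in C$ and with $u\cdot t<\beta\log c$. Since $u\cdot t\ge0$ and $\log c\ge0$, we have $\beta>0$, and we may scale to $\beta=1$. After adding a small positive multiple of $w$ to $u$, we have
$$0<u\cdot t<\log c\qquad\text{and}\qquad H(m)<u\cdot Am\quad\text{for every profile }m\ne0 .$$
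For a fixed term $i$, take $m_{i,j}=e^{-u\cdot\delta_{i,j}}$, with $m$ zero on all other terms. Then $H(m)=m_i\log m_i+u\cdot Am$, so $m_i<1$. Thus
$$\sum_j e^{-u\cdot\delta_{i,j}}<1\qquad\text{for every }i.$$
In particular each $u\cdot\delta_{i,j}$ is positive, so $u/(u\cdot t)$ is a weight vector. It satisfies~\eqref{eq:feas} with $\lambda=e^{u\cdot t}<c$, contrary to the definition of $c$.\qed
\end{proof}

\section{Lower Bounds}

In this section we turn any profile $\mu$ with $A\mu=t$ into a lower bound. First we remove the maximum from the recurrence.

\begin{lemma}\label{lem:avg}
Let $b_i\ge0$ with $\sum_i b_i=1$. Then, summing over integer profiles,
$$F(x)\ge\sum_{m:\,Am=x}W(m),\qquad\text{where}\quad W(m)=|m|!\,\prod_{i,j}\frac{b_i^{m_{i,j}}}{m_{i,j}!}.$$
\end{lemma}

\begin{proof}
A maximum is at least an average, so $F(x)\ge\sum_{i,j}b_iF(x-\delta_{i,j})$ for $x\ne0$. Expand this inequality down to the base cases. Each sequence of index pairs $(i,j)$ whose steps add up to $x$ contributes the product of its factors $b_i$. The sequences that use each pair $(i,j)$ exactly $m_{i,j}$ times contribute $W(m)$ in total.\qed
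\end{proof}

Next we keep only those profiles that lie within $O(\sqrt n)$ of $n\mu$, and on the favorable side of it.

\begin{lemma}\label{lem:count}
For any profile $\mu$ with $A\mu=t$, there is an integer $q\ge1$ such that $f(n)=\Omega(e^{nH(\mu)}n^{(1-d)/2})$ for all sufficiently large multiples $n$ of $q$.
\end{lemma}

\begin{proof}
Let $s\ge1$ be the number of nonzero entries of $\mu$. We use only profiles supported on these entries, so we regard profiles as vectors in $\R^s$ and $A$ as a $d\times s$ integer matrix. We will apply Lemma~\ref{lem:avg} with $b_i=\mu_i/|\mu|$.

If $m$ is an integer profile with all $s$ entries of order $n$, then Stirling's formula $k!=\Theta(\sqrt k\,(k/e)^k)$ gives
$$W(m)=\Theta\bigl(n^{(1-s)/2}e^{\Phi(m)}\bigr),\qquad\text{where}\quad\Phi(m)=\sum_{i,j}m_{i,j}\log\frac{b_i|m|}{m_{i,j}}.$$
The function $\Phi$ is smooth near $\mu$ and homogeneous of degree one, and $\Phi(\mu)=H(\mu)$. Let $g$ be its gradient at $\mu$. For $\|y\|=O(\sqrt n)$, Taylor's theorem gives
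$$\Phi(n\mu+y)=n\,\Phi(\mu+y/n)=nH(\mu)+g\cdot y+O(1).$$
So, for large $n$, every integer vector $m=n\mu+y$ with $\|y\|=O(\sqrt n)$ and $g\cdot y\ge0$ is a profile with
\begin{equation}\label{eq:one}
W(m)=\Omega\bigl(n^{(1-s)/2}e^{nH(\mu)}\bigr).
\end{equation}

It remains to find many such vectors with $Am=nt$. The system $Az=t$ has integer coefficients and a real solution, so it has a rational solution $z$; let $q$ be a common denominator of its entries. The kernel of $A$ has a basis of integer vectors $v_1,\dots,v_r$, where $r\ge s-d$. Choose their signs so that $g\cdot v_k\ge0$ for each $k$, and write $\mu=z+\sum_k\alpha_kv_k$. For $n$ a multiple of $q$, and any integers $a_k\in[n\alpha_k,\,n\alpha_k+\sqrt n]$, the vector
$$m=nz+\sum_k a_kv_k=n\mu+\sum_k(a_k-n\alpha_k)v_k$$
is integral, solves $Am=nt$, and meets the conditions for~\eqref{eq:one}. This gives at least $\lfloor\sqrt n\rfloor^r=\Omega(n^{(s-d)/2})$ distinct profiles. By Lemma~\ref{lem:avg},
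$$f(n)=\Omega\bigl(n^{(s-d)/2}\,n^{(1-s)/2}e^{nH(\mu)}\bigr)=\Omega\bigl(n^{(1-d)/2}e^{nH(\mu)}\bigr),$$
as claimed.\qed
\end{proof}

\begin{theorem}\label{thm:lb}
There is an $\epsilon>0$ such that $f(n)\ge\epsilon\,c^n n^{(1-d)/2}$ for every $n\ge1$ with $f(n)\ne0$.
\end{theorem}

\begin{proof}
We may assume that some such $n$ exists. Lemmas \ref{lem:dual} and~\ref{lem:count} then give the bound for all large multiples of some $q$.

In each residue class modulo $q$ that contains an $n_0\ge1$ with $f(n_0)\ne0$, fix one such $n_0$. The vector $n_0t$ is a sum of steps, and $F(x)\ge F(x-\delta_{i,j})$ for $x\ne0$ by~\eqref{eq:rec}. Subtracting these steps from $nt$ one at a time shows that $f(n)\ge f(n-n_0)$ for $n>n_0$. So the bound holds, with a smaller constant, for all large $n$ in the class. Only finitely many $n$ with $f(n)\ne0$ remain, and we decrease $\epsilon$ to cover them.\qed
\end{proof}

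\section{Conclusions and Open Problems}

We have proved that every nonzero value of $F(nt)$ lies between $\epsilon\,c^n n^{(1-d)/2}$ and $c^n$. The argument also shows, by Theorem~\ref{thm:ub} and Lemmas \ref{lem:dual} and~\ref{lem:count}, that
$$\log c=\max\{H(\mu)\mid\mu\text{ a profile},\ A\mu=t\}$$
whenever $f(n)\ne0$ for some $n\ge1$. Eppstein suggested that a duality lay behind his lower bound, and for these recurrences it takes this form. Any weight vector certifies an upper bound, any profile with $A\mu=t$ certifies a lower bound, and neither has to be optimal.

The exponent $(1-d)/2$ cannot be improved in general. If there is a single term whose steps are the $d$ unit vectors, and $t=(1,\dots,1)$, then $f(n)=(dn)!/(n!)^d=\Theta(d^{dn}n^{(1-d)/2})$. For a particular recurrence it may be too pessimistic: in the example of the introduction the true value of $T(7n,2n)$ is $12^n$, while our bound has order $12^n/\sqrt n$. The average in Lemma~\ref{lem:avg} is the same at every point, whereas the maximum can use different terms at different points to steer towards the origin. It would be interesting to know whether a count like ours can take this into account, and so answer the question in~\cite{Epp} of finding the exact polynomial factor.

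\end{document}
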